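\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\begin{document}

\begin{center}
{\Large\bf Pure gauge mediation with an anomalous U(1)\\ and a single K\"ahler modulus}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent
In supergravity models with an anomalous $U(1)$ and one untwisted modulus, the ratio $\alpha$ of gauge to gravity mediation has been argued to stay below about $100$, with $m_{3/2}\gtrsim 50$--$100$ GeV. We show that no such bound holds, even at tree level and with canonical matter fields. An exact relation, valid for any number of moduli, isolates two ways around it, and we realize both with one modulus. With a hierarchy of charges, any non-degenerate vacuum of a rigid Fayet-Iliopoulos model with positive D-term lifts to a Minkowski vacuum of supergravity. Then $\alpha$ reaches the maximal scaling $(M_P/m_{3/2})^{1/2}$, with no tuning beyond the cosmological constant. With small charges and three fields, the modulus F-term can cancel the gravitational tadpole of the Polonyi field, and $\alpha$ has a pole.
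\end{abstract}

\section{Introduction}

Attempts to derive gauge mediation \cite{gr} from string theory usually involve an anomalous $U(1)$, whose Fayet-Iliopoulos (FI) term depends on a modulus. Dudas, Mambrini, Pokorski, Romagnoni and Trapletti \cite{dmprt}, building on \cite{dmpr}, found that stabilizing this modulus keeps the supersymmetry breaking field at $S\gtrsim10^{-3}M_P$. This led to $\alpha\lesssim100$ and $m_{3/2}\gtrsim50$--$100$ GeV, and to the suggestion that strong gauge dominance needs at least two charged moduli.

Later constructions changed the K\"ahler potential. Jeli\'nski, Lalak and Pawe\l czyk \cite{jlp} obtained gauge dominance with a twisted modulus and a quartic term for $S$, in the spirit of \cite{kitano,lpt}. They indicated how a pair of untwisted moduli could replace the twisted one, but regarded the single untwisted modulus as unsatisfactory. Choi, Jeong, Okumura and Yamaguchi \cite{cjoy} found an enhanced $F_S/S$ near a point of moduli space where the FI term vanishes.

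Here we return to the setting of \cite{dmprt}: one $U(1)$, one modulus with $K=-3\log(T+\bar T)$, one exponential in the superpotential, and canonical matter fields. We obtain three results.
\begin{itemize}
\item[i)] For any number of logarithmic moduli, $F_S/(m_{3/2}S)$ is bounded by the square of an instanton action, unless a ratio of charges is large or a certain tadpole coefficient is small. Cancelling the FI term between moduli does not remove this bound.
\item[ii)] With a large ratio of charges, one modulus gives an arbitrarily small and effectively constant FI term. Low-scale gauge mediation, with a keV gravitino, becomes possible.
\item[iii)] If the Polonyi field of \cite{dmprt} is given charge $n$, its vev crosses zero along a family of Minkowski minima. For $n=9$, one finds $\alpha\gtrsim3\times10^3$ per messenger when $W_0$ lies within a factor $e$ of a critical value.
\end{itemize}

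Several ingredients are known. Massless charged mesons were used for D-term uplifting in \cite{accd}. That small meson charges give a small FI term was noticed, and set aside as unnatural, in \cite{dm}. Obstacles to treating a field-dependent FI term as a constant are discussed in \cite{bdkv,ks,ww}. We respect them, since our modulus stays light and is never integrated out. Fayet-like uplifting with a general ratio of charges was studied in \cite{gs}, and the cancellation in iii) resembles that of the $B$-term in mirage mediation \cite{cjko}. To our knowledge, the lifting result in ii) and the zero of $S$ in iii) are new.

\section{Gauge dominance with any number of moduli}
\label{general}

We set $M_P=1$ and consider
\begin{equation}
K=-\sum_i c_i\log(T_i+\bar T_i)+\sum_j|\phi_j|^2\ ,\qquad W=A+Sf\ ,
\end{equation}
where $S$ is one of the $\phi_j$, while $A$, $f\neq0$ and the gauge coupling do not depend on $S$. The $U(1)$ Killing vector is $X^{\phi_j}=q_j\phi_j$, $X^{T_i}=-\delta_i/2$, and $W$ is invariant. With $G=K+\log|W|^2$, $m_{3/2}^2=e^G$ and $G^I=K^{I\bar J}G_{\bar J}$, the potential is the sum of
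\begin{equation}
V_F=m_{3/2}^2(G^IG_I-3)\ ,\qquad V_D=\frac{g^2}{2}D^2\ ,\qquad D=X^IK_I=X^IG_I\ .
\end{equation}
The auxiliary fields are $F^I=m_{3/2}G^I$. For a messenger mass matrix ${\cal M}$ we define
\begin{equation}
\Lambda=\left|F^I\partial_I\log\det{\cal M}\right|\ ,\qquad
\alpha=\frac{\Lambda}{8\pi^2m_{3/2}}\ .
\end{equation}
For $N$ messengers of mass $\lambda S$ this is the parameter $\alpha$ of \cite{dmprt}.

\subsection{The vev of the supersymmetry breaking field}

We start from
\begin{equation}
\partial_IV_F=G_IV_F+m_{3/2}^2\left(G_I+G^J\nabla_IG_J\right)\ . \label{dV}
\end{equation}
Let $h=f/W$, and let $a$ label the fields other than $S$. Then $G_S=\bar S+h$, $\nabla_SG_S=-h^2$ and $\nabla_SG_a=h\,\partial_a\log(f/W)$. Using $G^J\partial_J\log W=3+V_F/m_{3/2}^2-G^JK_J$, the condition $\partial_SV=0$ becomes exactly
\begin{equation}
\tau\,h=\bar S\left(1+\frac{V_F+q_Sg^2D}{m_{3/2}^2}\right)\ ,\qquad
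\tau\equiv2-G^JK_J-G^a\partial_a\log f\ . \label{sum}
\end{equation}
We call $\tau$ the tadpole coefficient. In the Fayet-Polonyi vacuum of \cite{dmprt}, $\tau\simeq1$.

\subsection{The D-term and the instanton action}

Differentiating $D=X^IG_I$ gives
$G^JX^I\nabla_IG_J=D-G^I\bar G^{\bar J}\partial_I\partial_{\bar J}D$.
Contracting (\ref{dV}) with $X^I$ then yields the known relation \cite{cj,cjoy}
\begin{equation}
g^2D\,v^2(1+\epsilon_V)=m_{3/2}^2\,G^I\bar G^{\bar J}\partial_I\partial_{\bar J}D\ , \label{Drel}
\end{equation}
where
\begin{equation}
v^2=\sum_jq_j^2|\phi_j|^2+\sum_i\frac{c_i\delta_i^2}{4(T_i+\bar T_i)^2}\ ,\qquad
\epsilon_V=\frac{V_F+2m_{3/2}^2}{g^2v^2}+\frac{D\,X^I\partial_I\log g^2}{2v^2}\ .
\end{equation}
The correction $\epsilon_V$ is negligible when the vector multiplet is heavy.

The eigenvalues of $\partial_I\partial_{\bar J}D$ relative to the metric are $q_j$ and $\delta_i/(T_i+\bar T_i)$. Let $Q$ be their largest absolute value. In a Minkowski vacuum $G^IG_I\le3$ and $-3m_{3/2}^2\le V_F\le0$, so (\ref{sum}) and (\ref{Drel}) give
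\begin{equation}
\left|\frac{F^S}{m_{3/2}S}\right|\le1+\frac1{|\tau|}\left(2+\frac{3|q_S|Q}{v^2|1+\epsilon_V|}\right)\ . \label{bound}
\end{equation}
The scale that matters is therefore $v$, rather than the FI term.

Suppose $W$ contains an exponential $\exp(-\sum b_iT_i)$ with $b_i\ge0$. Its action is ${\cal S}=\sum b_i\,{\rm Re}\,T_i$, and we assume that its charge $Q_{\rm inst}=\sum b_i\delta_i/2$ is non-zero. The Cauchy-Schwarz inequality gives
\begin{equation}
Q_{\rm inst}^2\le v^2\sum_i\frac{b_i^2(T_i+\bar T_i)^2}{c_i}\le\frac{4v^2{\cal S}^2}{\min c_i}\ .
\end{equation}
Dropping $\epsilon_V$, we arrive at
\begin{equation}
\left|\frac{F^S}{m_{3/2}S}\right|\le1+\frac1{|\tau|}\left(2+\frac{12\,{\cal S}^2}{\min c_i}\,\frac{|q_S|Q}{Q_{\rm inst}^2}\right)\ . \label{bound2}
\end{equation}
An exponential that affects the vacuum has ${\cal S}\sim\log(M_P/m_{3/2})$. With comparable charges and $\tau\sim1$, extra moduli thus cannot push $\alpha$ beyond a squared logarithm, even if their FI terms cancel. To go further one needs $|Q_{\rm inst}|\ll Q$ or $|\tau|\ll1$. We now show that each can be achieved with one modulus.

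\section{A small Fayet-Iliopoulos term from one modulus}
\label{small}

\subsection{The model}

Take any globally supersymmetric $U(1)$ theory with canonical fields $\hat\Phi^i$, invariant superpotential $w$ and constant FI term $\xi^2>0$:
\begin{equation}
V_r=\sum_i|w_i|^2+\frac{g^2}{2}D_r^2\ ,\qquad D_r=\sum_iq_i|\hat\Phi^i|^2+\xi^2\ .
\end{equation}
We assume that it has a local minimum $\hat\Phi_*$, of energy $V_*$, with two properties:
\begin{itemize}
\item[(a)] the Hessian is positive definite transverse to the $U(1)$ orbit;
\item[(b)] $D_*\equiv D_r(\hat\Phi_*)>0$.
\end{itemize}
Masses in this theory are measured in units of $\varepsilon M_P$, so the physical fields are $\Phi=\varepsilon\hat\Phi$.

We add the modulus and a hidden $SU(N_c)$ with one massless flavor, whose quarks have $U(1)$ charge $1/k$. In terms of $\chi=(2\tilde QQ)^{1/2}$, the Affleck-Dine-Seiberg superpotential \cite{ads} gives
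\begin{eqnarray}
K&=&-3\log(T+\bar T)+|\chi|^2+\sum_i|\Phi^i|^2\ ,\nonumber\\
W&=&W_0+a\,\chi^{-r}e^{-bT}+(\sigma_0/b)^{3/2}\varepsilon^3\,w(\Phi/\varepsilon)\ , \label{model}
\end{eqnarray}
with $r=2/(N_c-1)$ and $b=2\pi/(N_c-1)$. The constant $\sigma_0$ will be the approximate vev of $\sigma\equiv b(T+\bar T)$. The factor in front of $w$ compensates $e^{K/2}$. Gauge invariance fixes $\delta=2r/(bk)$, so that
\begin{equation}
D=\sum_iq_i|\Phi^i|^2+\frac1k\left(|\chi|^2+\frac{3r}{\sigma}\right)\ .
\end{equation}
We trade $(W_0,a,k)$ for $(\omega,\sigma_0,\varepsilon)$ through
\begin{equation}
W_0=\left(\frac{\sigma_0}{b}\right)^{3/2}\varepsilon^2\omega\ ,\quad
a=-3W_0\,\sigma_0^{-1-3r/4}e^{\sigma_0/2}\ ,\quad
\xi_{FI}^2\equiv\varepsilon^2\xi^2=\frac{3r}{k\sigma_0}\ . \label{param}
\end{equation}
In \cite{dmprt} a small FI term forces a large instanton action. Here the two are separated by $k$. The gauge coupling may depend on the modulus as $g^2(s)=g^2/(1-\gamma+\gamma s)$, where $s=\sigma/\sigma_0$ and $0\le\gamma\le1$.

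Let $\eta=\sigma_0^{-1/2}$. We now prove that {\it for all sufficiently small $\eta$ and $\varepsilon$, one can choose $\omega$ so that (\ref{model}) has a Minkowski local minimum with}
\begin{equation}
\hat\Phi=\hat\Phi_*+{\cal O}(\eta,\varepsilon)\ ,\qquad
m_{3/2}^2=\frac{\varepsilon^4V_*}{3}\left[1+{\cal O}(\eta,\varepsilon)\right]\ . \label{main}
\end{equation}
No relation between $\eta$ and $\varepsilon$ is needed. In particular we can take $a\sim1$, for which $\sigma_0\simeq2\log(1/W_0)$ to leading order.

\subsection{Vacuum structure}
\label{vac}

We use the gauge invariant variables
\begin{equation}
u=bT-\frac{\sigma_0}{2}+r\log\left(\sigma_0^{3/4}\chi\right)\ ,\qquad \rho=\sigma_0^{3/2}|\chi|^2\ .
\end{equation}
Then $s=1+\eta^2(2\,{\rm Re}\,u-r\log\rho)$, and $W=(\sigma_0/b)^{3/2}\varepsilon^2{\cal W}$ with
\begin{equation}
{\cal W}=\omega\left(1-3\eta^2e^{-u}\right)+\varepsilon\,w(\hat\Phi)\ .
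\end{equation}
Without any approximation, $U\equiv V/\varepsilon^4$ is
\begin{eqnarray}
U&=&\frac{e^{\eta^3\rho+\varepsilon^2|\hat\Phi|^2}}{s^3}\Big[\,3\left|{\cal W}-s\omega e^{-u}\right|^2
+\frac{\eta}{\rho}\left|3r\omega e^{-u}+\eta\rho{\cal W}\right|^2\nonumber\\
&&\qquad\qquad+\sum_i\left|w_i+\varepsilon\,\overline{\hat\Phi^i}\,{\cal W}\right|^2-3|{\cal W}|^2\Big]\nonumber\\
&&+\ \frac{g^2(s)}{2}\Big[\sum_iq_i|\hat\Phi^i|^2+\xi^2\Big(\frac1s+\frac{\eta\rho}{3r}\Big)\Big]^2\ . \label{U}
\end{eqnarray}
The first three terms are the F-terms of $T$, $\chi$ and $\Phi$.

The function $U$ is analytic in $\eta$ and $\varepsilon$ at zero, and $\rho$ always comes with at least one power of $\eta$. Hence $\eta^{-1}\partial_\rho U$ is analytic as well. Expanding,
\begin{equation}
U=V_r+3\omega^2\left(|1-e^{-u}|^2-1\right)
+\eta\left[\frac{9r^2\omega^2|e^{-u}|^2}{\rho}+\frac{g^2D_r\xi^2}{3r}\,\rho\right]+{\cal O}(\eta^2,\varepsilon)\ . \label{Uexp}
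\end{equation}
Since $U$ is invariant under $U(1)$ rotations of $\hat\Phi$ alone, we restrict $\hat\Phi$ to a slice transverse to the orbit. The conditions for a Minkowski vacuum are
\begin{equation}
\partial_{\hat\Phi}U=0\ ,\qquad\partial_uU=0\ ,\qquad U=0\ ,\qquad\eta^{-1}\partial_\rho U=0\ . \label{eqs}
\end{equation}
At $\eta=\varepsilon=0$ they are solved by
\begin{equation}
\hat\Phi=\hat\Phi_*\ ,\qquad u=0\ ,\qquad\omega^2=\frac{V_*}{3}\ ,\qquad\rho^2=\frac{9r^3V_*}{g^2D_*\xi^2}\ ,
\end{equation}
where the last value exists by (b).

At this point the Jacobian of (\ref{eqs}) with respect to $(\hat\Phi,u,\omega,\rho)$ is block triangular. Its diagonal blocks are the Hessian of $V_r$, the matrix $6\omega^2\,{\bf 1}_2$, and the numbers $-6\omega$ and $18r^2\omega^2/\rho^3$. All are invertible. The implicit function theorem therefore gives an analytic solution for small $\eta$ and $\varepsilon$, uniformly in $\gamma\in[0,1]$, and this solution obeys (\ref{main}).

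It remains to check stability. The $(\hat\Phi,u)$ block of the Hessian is positive and of order one. The $\rho\rho$ entry is $18\eta r^2\omega^2/\rho^3$ at leading order. The mixed entries are ${\cal O}(\eta)$, so they change its Schur complement only at ${\cal O}(\eta^2)$. The Hessian is thus positive, which completes the proof.

The only flat directions are symmetry orbits. Besides the gauge direction there is one axion, from the global $U(1)$ acting on $\chi$ and $T$ alone. The meson sits at $|\chi|\sim\sigma_0^{-3/4}$, far above the condensation scale, which justifies its canonical K\"ahler potential. It changes the FI term only by the fraction $\eta\rho/3r$.

The ratio $k$ can be a ratio of integers, so it is not a continuous tuning. It can also arise from small charges by the clockwork mechanism \cite{clock}. If $L+1$ abelian factors are broken at a high scale by links of charges $\pm(1,-2)$, the surviving generator is $\sum_j2^{-j}X_j$. Placing $\Phi$ at the first site and $(\chi,T)$ at the last gives $k=2^L$. Our proof concerns the resulting single-$U(1)$ theory.

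\subsection{Coupling to messengers}
\label{mess}

We apply the result to the original FI model \cite{fi}, with $S$ and $\phi$ of charges $+1$ and $-1$. We add messengers $M_\pm$ in the ${\bf 5}$ and $\tilde M_\pm$ in the $\bar{\bf 5}$, of charges $\pm1/2$:
\begin{equation}
w=mS\phi+\lambda SM_-\tilde M_-+\lambda'\phi M_+\tilde M_++\mu\left(M_-\tilde M_++M_+\tilde M_-\right)\ . \label{w}
\end{equation}
This sector is anomaly free, and the symmetry $M_\pm\leftrightarrow\tilde M_\pm$ prevents a hypercharge FI term. For $g\xi>m$ there is a stationary point with vanishing messengers and
\begin{equation}
S=0\ ,\qquad|\phi|^2=\xi^2-\frac{m^2}{g^2}\ ,\qquad g^2D_*=m^2\ ,\qquad F\equiv|F^S|=m|\phi|\ .
\end{equation}
The squared masses of $S$ and of the radial mode of $\phi$ are $2m^2$ and $2g^2|\phi|^2$. So (a) and (b) hold in the $(S,\phi)$ sector.

\paragraph{Minimal coupling, $\mu=0$}\mbox{}\\
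Here the light messengers get their mass from the gravitational shift of $S$. We apply (\ref{main}) to $w=mS\phi$ and check the messenger masses in Section~\ref{pheno}. The argument is uniform for $m\ll g\xi$ (Appendix~\ref{heavy}), so $k$ and $m_{3/2}$ can be chosen independently.

At $\varepsilon=0$ the phase symmetry of $S$ keeps $S=0$ for every $\eta$. At first order in $\varepsilon$, and at $\eta=0$, (\ref{U}) contains the tadpole $-2\varepsilon\omega m\,{\rm Re}(S\phi)$. Balancing it against $2m^2|S|^2$, and using $\omega\simeq m\xi/\sqrt3$, gives the physical vev
\begin{equation}
S=\frac{\xi_{FI}^2}{2\sqrt3}\ ,\qquad\alpha=\frac{k\,\sigma_0}{4\pi^2r}\ , \label{min}
\end{equation}
up to relative corrections ${\cal O}(\eta,\varepsilon)$. The dominance of gauge mediation grows linearly with $k$.

\paragraph{Mixed messengers, $\mu\ne0$}\mbox{}\\
This is the mixing term left out in \cite{dmprt}. It makes the messengers massive already in the rigid theory, as in \cite{mn}. Now $\det{\cal M}=\lambda\lambda'S\phi-\mu^2$. If $M_\ell$ is the smaller singular value of ${\cal M}$, all messenger scalars have squared masses at least $M_\ell^2-\lambda F-m^2/2$. When this is positive, (a) holds for the whole theory (\ref{w}), and
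\begin{equation}
\Lambda=\varepsilon\,\frac{\lambda\lambda'm|\phi|^2}{\mu^2}\left[1+{\cal O}(\eta,\varepsilon)\right]\ .
\end{equation}
Since $m_{3/2}\propto\varepsilon^2$, sending $\varepsilon\to0$ at fixed rigid couplings gives
\begin{equation}
\alpha\ \propto\ \left(\frac{M_P}{m_{3/2}}\right)^{1/2}\ . \label{opt}
\end{equation}

This exponent cannot be improved with perturbative messengers. A messenger of mass $M$ and splitting $\lambda F\le M^2$ contributes $\lambda F/M\le(\lambda F)^{1/2}$ to $\Lambda$, and $F\le\sqrt3\,m_{3/2}M_P$ in a Minkowski vacuum.

\section{The Fayet-Polonyi model with a larger charge}
\label{res}

We turn to the second possibility, $\tau\to0$. The fields are those of \cite{dmprt}: the modulus $T$, a field $\phi$ of charge $-1$, and $S$. The only change is that $S$ has charge $n$:
\begin{equation}
W=W_0+a\,\phi\,e^{-bT}+m\,S\phi^n\ ,\qquad D=n|S|^2-|\phi|^2+\frac3\sigma\ . \label{FP}
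\end{equation}
We work on the surface $D=0$. Appendix~\ref{heavy} shows that the results persist at finite gauge coupling for small $m_{3/2}/g$.

Take $\phi$ real, $W_0,m>0$ and $a<0$, and set
\begin{equation}
x=\frac3\sigma+n|S|^2\ ,\quad Y=a\,x^{1/2}e^{-\sigma/2+i\theta}\ ,\quad H=m\,x^{n/2}\ ,\quad P=\sigma Y+3W\ .
\end{equation}
Then $W=W_0+Y+HS$, and $V=(b/\sigma)^3e^{x+|S|^2}B$ with
\begin{equation}
B=\frac{|P|^2}{3}+\frac1x\left|\frac P\sigma+nS(H+\bar SW)\right|^2+|H+\bar SW|^2-3|W|^2\ . \label{B}
\end{equation}
Minkowski minima of $V$ are the minima of $B$ at which $B=0$.

\subsection{A vacuum with $S=0$}

Let $P$, $W$, $Y$ and $H$ now denote their values at $S=0$. To first order in $S$,
\begin{equation}
B=\kappa|P|^2+H^2-3|W|^2+2\,{\rm Re}\left[HS\left(\frac\nu3\bar P-2\bar W\right)\right]\ , \label{B1}
\end{equation}
where $\kappa=(\sigma+1)/3\sigma$ and $\nu=n+3+3/\sigma$. By CP we may set $\theta={\rm Im}\,S=0$. We normalize $W=1$ at the point considered and write $p=P/W$ and $h=H/W$, so that $Y=(p-3)/\sigma$. The tadpole in (\ref{B1}) is then $-2h\tau S$, with
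\begin{equation}
\tau=2-\frac{\nu p}{3}\ ,
\end{equation}
in agreement with (\ref{sum}).

At $S=0$, the condition $B=0$ fixes $h^2=3-\kappa p^2$. Using $\partial_\sigma Y=-3\kappa Y/2$ and $\partial_\sigma H^2=-nH^2/\sigma$, we find $\partial_\sigma B=\kappa{\cal E}/\sigma$, where
\begin{equation}
{\cal E}=(3-p)\left[\Big(\sigma+2+\frac3\sigma\Big)p-9\right]-n\left(\frac{9\sigma}{\sigma+1}-p^2\right)-\frac{p^2}{\sigma+1}\ . \label{E}
\end{equation}
For $\sigma\gg n$, the equation ${\cal E}=0$ gives $p\simeq3(n+3)/\sigma$, and so
\begin{equation}
\tau\simeq2-\frac{(n+3)^2}{\sigma}\ . \label{tau}
\end{equation}
The first term is the usual gravitational tadpole \cite{kitano}. The second comes from the modulus F-term, induced by an uplifting energy that falls like $\sigma^{-(n+3)}$. It has the opposite sign. For $n=1$ it is a modest correction, but for larger $n$ it can cancel the first.

An exact stationary point with $S=0$ and $B=0$ exists whenever ${\cal E}=0$ at $p=6/\nu$. For large $n$ we have ${\cal E}(6/\nu,\sigma)/n\to18\sigma/n^2-9$ at fixed $\sigma/n^2$, so there is a root $\sigma_c\simeq n^2/2$. For $n=9$, ${\cal E}(6/\nu,\sigma)$ equals $-0.46$ at $\sigma=78$ and $+0.03$ at $\sigma=78.4$. The root is
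\begin{equation}
\sigma_c=78.375\ ,\qquad p=0.4984\ ,\qquad h^2=2.916\ .
\end{equation}
In both cases the Hessian is positive (Appendix~\ref{hess}). We have therefore found a Minkowski minimum with $F^S\neq0$ and $S=0$.

\subsection{Neighboring vacua}

At fixed $\sigma$ near $\sigma_c$, we solve $B=\partial_\sigma B=\partial_SB=0$ for $(h,p,S)$. To first order, $h^2=3-\kappa p^2$ still holds, and
\begin{equation}
\frac{\kappa}{\sigma}\,{\cal E}+2hC_1S=0\ ,\qquad B_2S=h\tau\ ,
\end{equation}
with $C_1$ and $B_2$ given in Appendix~\ref{hess}. Eliminating $p$ gives
\begin{equation}
S=\frac{h\,\tau_0'}{\tilde B}\,(\sigma-\sigma_c)+{\cal O}\left((\sigma-\sigma_c)^2\right)\ , \label{branch}
\end{equation}
where
\begin{equation}
\tau_0'=\frac{\nu\,\partial_\sigma{\cal E}}{3\,\partial_p{\cal E}}+\frac{p}{\sigma^2}\ ,\qquad
\tilde B=B_2-\frac{2\nu\sigma h^2C_1}{3\kappa\,\partial_p{\cal E}}\ .
\end{equation}
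For $n=9$ one has $\partial_p{\cal E}=179.0$, $\partial_\sigma{\cal E}=1.233$, $\tau_0'=0.0277$ and $\tilde B=1.217\times10^4$. For large $n$, $\partial_p{\cal E}\simeq3\sigma$, $\tau_0'\simeq2/\sigma$ and $\tilde B\simeq2n^2\sigma$. None of these vanishes. By the implicit function theorem, (\ref{branch}) is an analytic family of Minkowski minima along which $S$ has a simple zero.

The position along the family is fixed by the couplings through
\begin{equation}
\ell\equiv\log\frac{|a|}{W_0}=\frac\sigma2+\frac12\log\frac\sigma3+\log\frac{3-p}{\sigma+3-p}\ ,
\end{equation}
so that $d\ell/d\sigma\simeq1/2$. Near the critical value $\ell_c$ we obtain
\begin{equation}
\frac{F^S}{m_{3/2}S}\simeq\frac{2.2\times10^5}{\ell-\ell_c}\quad(n=9)\ ,\qquad\quad
\frac{F^S}{m_{3/2}S}\simeq\frac{\sigma_c^3}{\ell-\ell_c}\quad(n\gg1)\ . \label{pole}
\end{equation}
Thus $\alpha$ is unbounded at tree level in a model with three fields.

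Approaching the pole is a tuning, but its residue is large and $\ell$ depends only logarithmically on the couplings. For $n=9$, a change of $W_0$ by a factor $e$ moves $\sigma$ by less than $3\%$, and (\ref{pole}) still gives $\alpha\simeq3\times10^3$ for a single messenger. The critical point has $\ell_c=37.3$ and $m_{3/2}\simeq0.2\,|a|\,b^{3/2}$ GeV. For $a\sim1$ it lies in the range needed for TeV-scale gauge mediation.

\section{Phenomenological consequences}
\label{pheno}

As in \cite{dmprt}, the MSSM is neutral under the $U(1)$. Every canonically normalized F-term is at most $\sqrt3\,m_{3/2}M_P$, so gravity mediated masses are at most of order $m_{3/2}$. In the model of Section~\ref{res} we use one messenger pair of mass $\lambda S$. A second pair, of mass $\lambda'\phi^n$, cancels the mixed anomaly.

\subsection{Constraints on the messengers}

Near the vacuum, the light messenger has mass $\lambda(S-S_z)$. Here $S_z=0$ for minimal coupling, and $S_z=\mu^2/\lambda\lambda'\phi$ for mixed messengers with $\mu\ll\lambda'\phi$. At tree level the vacuum is at a distance $\Delta=F/\Lambda$ from $S_z$. The messengers are not tachyonic if $\lambda\Delta^2>F$, their D-term masses being negligible in the examples below.

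At one loop they add $(5\lambda^2F^2/16\pi^2)\log|S-S_z|^2$ to the tree potential $m_S^2|S-S_{\rm tree}|^2$ \cite{kitano}. The stationarity condition is then a quadratic equation for $S-S_z$, and a minimum survives if its discriminant is positive. The two requirements give
\begin{equation}
\frac{F}{\Delta^2}<\lambda<\frac{2\pi}{\sqrt5}\,\frac{m_S\Delta}{F}\ . \label{window}
\end{equation}
The loop moves the vacuum toward $S_z$, which increases $\Lambda$. It also limits how close one can come to the pole (\ref{pole}).

The non-standard D-term contributions \cite{pt,dmprt} are finite here, because the two messenger pairs have opposite charges. Let $M_h$ be the mass of the heavy pair. For small mixing and splitting, the formulae of Appendix A.2 of \cite{dmprt} give
\begin{equation}
m_i^2\simeq\frac{C_iS_Q}{64\pi^4}\left[\Lambda^2+q_Sg^2D\,\log\frac{M_h^2}{M_\ell^2}\right]\ , \label{soft}
\end{equation}
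where $C_i$ and $S_Q$ are the group factors used there. The second term is flavor blind.

\subsection{Examples}

Table~\ref{tab} shows three points with $\Lambda=5\times10^5$ GeV, which corresponds to a gluino of a few TeV. They are evaluated from the leading-order formulae above.
\begin{itemize}
\item[{\bf A}] The model (\ref{FP}) with $n=9$, $b=2\pi$, $|a|\simeq2$ and $\ell-\ell_c=1$.
\item[{\bf B}] The model (\ref{w}) with $\mu=0$, $N_c=3$, $|a|\simeq1$ and $k=10^3$.
\item[{\bf C}] The model (\ref{w}) with $N_c=3$, $|a|\simeq1$, $k\simeq2^{62}$, $\lambda=0.1$ and $\lambda'=1$. The physical scales are $\phi=2\times10^8$ GeV, $\mu=2\times10^7$ GeV and $m=5\times10^4$ GeV.
\end{itemize}

\begin{table}[h]
\centering
\begin{tabular}{|c|c|c|c|c|}
\hline
&\cite{dmprt}&{\bf A}&{\bf B}&{\bf C}\\
\hline
$\sigma$&&$80$&$86$&$114$\\
$\Delta/M_P$&$2.5\times10^{-3}$&$8\times10^{-6}$&$1\times10^{-5}$&$8\times10^{-12}$\\
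$m_{3/2}$&100 GeV&2.3 GeV&2.9 GeV&2.4 keV\\
$\alpha$&75&$2.8\times10^3$&$2.2\times10^3$&$2.7\times10^9$\\
$\lambda_{\rm min}$&&$3\times10^{-8}$&$2\times10^{-8}$&$0.025$\\
$\lambda_{\rm max}$&&$1\times10^{-3}$&$7\times10^{-3}$&$0.4$\\
\hline
\end{tabular}
\caption{The most gauge dominated point of \cite{dmprt}, which uses 15 messengers, and three points in which one messenger pair generates $\Lambda$. The last two rows give the window (\ref{window}), at fixed $\Delta$.}
\label{tab}
\end{table}

The second term of (\ref{soft}) is about $10\%$ of the first for {\bf C}, and below $10^{-3}$ for {\bf A} and {\bf B}. All three vacua are metastable, since there are lower states with messenger vevs near $S_z$. We only estimate the bounce action, as $\Delta^4/F^2$, in the approximation used in \cite{dmprt}. This is about $10^{15}$ for {\bf A} and {\bf B}, and $1.6\times10^3$ for {\bf C}.

\section{Conclusions and perspectives}

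Gauge invariance and the stabilization of one Green-Schwarz modulus do not by themselves limit the dominance of gauge mediation. The limit found in \cite{dmprt} reflects comparable charges and an unsuppressed tadpole, and under those two conditions extra moduli help only logarithmically. A hierarchy of charges removes the limit altogether: rigid FI vacua then lift to supergravity, and $\alpha$ attains its maximal scaling. Without a large hierarchy, the cancellation (\ref{tau}) already lowers the gravitino mass to the GeV range.

These are statements about effective supergravity, and we have not constructed a compactification with the required charges. The small masses in the matter superpotential are inputs, as in \cite{dmprt}. We have not addressed the $\mu$ problem. Finally, the modulus has a mass of order $\sigma m_{3/2}$, so these models share the cosmological moduli problem of low-scale supersymmetry breaking \cite{frw}.

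\appendix
\section{Appendix}

\subsection{The heavy vector limit}
\label{heavy}

Multiply the whole superpotential by $\zeta$, so that $V=\zeta^2{\cal V}+g^2D^2/2$ with ${\cal V}$ independent of $\zeta$. In terms of $d=g^2D/\zeta^2$, the Minkowski vacuum conditions are
\begin{equation}
\partial{\cal V}+d\,\partial D+\frac{\zeta^2d^2}{2g^2}\,\partial\log g^2=0\ ,\qquad
D=\frac{\zeta^2d}{g^2}\ ,\qquad{\cal V}+\frac{\zeta^2d^2}{2g^2}=0\ .
\end{equation}
These are regular at $\zeta=0$. There they describe a zero-energy stationary point of ${\cal V}$ on $D=0$, with Lagrange multiplier $d$. Suppose that $\partial D\ne0$, that the restricted Hessian is positive modulo symmetries, and that one coupling shifts ${\cal V}$. Then the Jacobian is invertible, and the solution extends analytically in $\zeta^2$.

The Hessian of $V/\zeta^2$ is that of ${\cal V}+dD$ plus $(g^2/\zeta^2)\,\partial D\,\partial D$. The remaining terms are either ${\cal O}(\zeta^2)$, or bounded and proportional to $\partial D$. The Hessian is therefore positive for small $\zeta$.

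In Section~\ref{res} all these conditions hold, with $m$ as the adjustable coupling. The zero of $S$ persists because it is simple.

In Section~\ref{mess} we make the same substitution in (\ref{U}) and repeat Section~\ref{vac} with $\zeta$ as a third small parameter. At $\eta=\varepsilon=\zeta=0$, the rigid problem is to minimize $m^2(|\phi|^2+|S|^2)$ on $|\phi|^2=\xi^2+|S|^2$. This minimum is non-degenerate, and $d=m^2>0$ replaces $g^2D_*$. The allowed range of $\eta$ and $\varepsilon$ is thus independent of small $\zeta$.

\subsection{The mass matrix at $S=0$}
\label{hess}

Expanding (\ref{B}) around the point with $S=\tau=0$ and $W=1$ gives
\begin{equation}
B=A_1\,\delta\sigma^2+2hC_1\,\delta\sigma\,{\rm Re}\,S+A_2\,\theta^2+2hC_2\,\theta\,{\rm Im}\,S+B_2|S|^2+\dots
\end{equation}
Primes denote $\sigma$-derivatives at fixed couplings and $S=\theta=0$:
\begin{eqnarray}
&&Y'=-\frac{3\kappa}{2}Y\ ,\qquad Y''=\Big(\frac{9\kappa^2}{4}+\frac1{2\sigma^2}\Big)Y\ ,\nonumber\\
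&&P'=Y+(\sigma+3)Y'\ ,\qquad P''=2Y'+(\sigma+3)Y''\ .
\end{eqnarray}
From (\ref{B1}),
\begin{eqnarray}
A_1&=&\kappa\left(P'^2+pP''\right)+2\kappa'pP'+\frac{\kappa''p^2}{2}+\frac{n(n+1)h^2}{2\sigma^2}-3\left(Y'^2+Y''\right)\ ,\nonumber\\
A_2&=&-3Y(1-Y)\left[\kappa(\sigma+3)-1\right]\ ,\nonumber\\
C_1&=&\frac\nu3P'-\frac p{\sigma^2}-2Y'\ ,\qquad
C_2=Y\Big[\frac\nu3(\sigma+3)-2\Big]\ .
\end{eqnarray}
For $B_2$ we include the shifts $\delta Y=n(p-3)|S|^2/6$ and $\delta H=n^2\sigma h|S|^2/6$, which come from the $|S|^2$ term in $x$. This gives
\begin{eqnarray}
B_2&=&h^2\left\{2+\frac\sigma3\Big[n^2+\Big(n+\frac3\sigma\Big)^2\Big]\right\}+1+\frac{2np}{3}-\frac{np^2}{9}\nonumber\\
&&+\ \frac{n(p-3)}{3}\left[\kappa p(\sigma+3)-3\right]\ .
\end{eqnarray}
The values at $\sigma_c$ are
\begin{center}
\begin{tabular}{|c|c|c|c|c|c|}
\hline
&$A_1$&$C_1$&$A_2$&$C_2$&$B_2$\\
\hline
$n=9$&$0.494$&$5.12$&$2.62$&$-10.4$&$1.232\times10^4$\\
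$n\to\infty$&$3/4$&$n/2$&$3$&$-n$&$2n^2\sigma_c$\\
\hline
\end{tabular}
\end{center}
Positivity requires $A_{1,2}>0$ and $A_{1,2}B_2>h^2C_{1,2}^2$. For $n=9$ the last two conditions read $6.1\times10^3>76$ and $3.2\times10^4>313$. For large $n$ their left-hand sides grow like $n^4$ and their right-hand sides like $n^2$.

\end{document}
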